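# When does a chaotic drive synchronize the same oscillators as noise?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Generalized synchronization and noise-induced synchronization have been argued to be a single phenomenon. We prove a precise form of this claim for every smooth chaotic drive that has the Kolmogorov property and runs fast enough relative to the response. If noise synchronizes the response, so does the chaotic signal with the same distribution of values. For invertible responses with a well-defined nonzero conditional Lyapunov exponent the converse also holds, and the two thresholds merge as the drive speeds up. The proof uses a distance from noise in which the past of the signal is weighted by powers of the Lipschitz constant of the response. This weight cannot be lowered, and without a condition on the speed neither type of synchronization implies the other.

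*Keywords:* generalized synchronization; noise-induced synchronization; conditional Lyapunov exponent; Kolmogorov property

*PACS:* 05.45.Xt; 05.40.Ca

---

A chaotic oscillator under an external signal can forget its initial state. The effect is called generalized synchronization (GS) when the signal comes from another chaotic system [1–3], and noise-induced synchronization (NIS) when it is random [4,5]. Hramov, Koronovskii and Moskalenko [6] proposed that these are one type of behavior, for which the nature of the signal is unimportant. They gave a dissipation argument and numerical examples, and noted that this was not a proof.

Our purpose is to prove a stronger statement: for a given response, the presence of one regime decides the presence of the other. We also show that this requires a condition on the drive, and we identify the quantity that controls it.

We write the response as

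$$y_{n+1}=g(s_n,y_n). \tag{1}$$

The inputs $s_n$ belong to a compact space $S$ with metric $\rho\le1$. The states belong to a compact subset $Y$ of a Riemannian manifold, with $g(s,Y)\subset Y$. The map $g$ and its derivative $Dg$ in $y$ are continuous in $(s,y)$ for $y$ near $Y$, and

$$d(g(s,y),g(s',y'))\le \Gamma\rho(s,s')+L\,d(y,y'),\qquad L\ge1. \tag{2}$$

The $n$-step map is denoted by $g^n$. A *signal* is a stationary ergodic sequence $s_n=\phi(T^nx)$, where $T$ is an invertible ergodic transformation of a standard probability space $(X,m)$. *Noise* is a signal with independent values of law $p$.

Both regimes are detected by comparing the response with an auxiliary copy [2] and by computing the conditional Lyapunov exponent [3]. Accordingly, a signal *synchronizes* the response if

(i) for all $y,y'$, almost surely $d(g^ny,g^ny')\to0$;

(ii) for all $y$, almost surely $\lambda(y):=\limsup_n n^{-1}\log\|Dg^n(y)\|<0$.

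For converse statements we need the noise exponent to be well defined. We call the response *regular* if the following hold. Each $g(s,\cdot)$ is injective on $Y$ with invertible derivative. Both $g$ and $Dg$ are Lipschitz in $(s,y)$ near $Y$. There is a number $\lambda_0$ such that, under noise, $n^{-1}\log|Dg^n(y)v|\to\lambda_0$ almost surely for every $y$ and every $v\ne0$.

The rigorous theory of NIS is well developed. Newman [7] gave necessary and sufficient conditions for it. Barrientos and Malicet [8] showed that negativity of the exponents is stable within the class of independent inputs, and their theory extends to Markov inputs [9]. For deterministic drives, Stark [10] constructed invariant graphs under contraction hypotheses. Nonzero exponents or synchronization have been proved for particular classes of linear and circle maps driven by expanding maps [11,12].

The closest comparison of the two kinds of forcing is due to Giulietti, Marmi and Tanzi [13]. For strongly expanding torus maps they proved that the response statistics lose memory, as under noise, up to a small error. Deterministic homogenization [14] compares laws on finite time intervals. Neither result gives convergence of individual trajectories. To our knowledge the following theorem is the first general transfer between NIS and GS.

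**Theorem 1.** *Let $f$ be a $C^2$ diffeomorphism of a compact manifold. Let $m$ be an invariant probability with the Kolmogorov property, meaning that it has no nontrivial factor of zero entropy. For a Hölder function $\phi$ and an integer $\tau$, compare the chaotic signal*

$$s_n=\phi(x_n),\qquad x_n=f^{\tau n}x, \tag{3}$$

*with the noise of law $p=\phi_*m$.*

*(a) If the noise synchronizes the response, so does (3) for all large $\tau$. There is then a measurable $F$ such that, for every $y_0$, almost surely $d(y_n,F(x_n))\to0$ exponentially.*

*(b) If the response is regular, its conditional exponents under (3) tend to $\lambda_0$ as $\tau\to\infty$. If also $\lambda_0\ne0$, then for all large $\tau$ the signal (3) synchronizes the response if and only if the noise does.*

No mixing rate, uniform hyperbolicity or smoothness of $m$ is assumed, and the dimensions are arbitrary. The admissible drives include mixing Axiom A attractors [15] and all mixing SRB measures without zero exponents [16].

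The difficulty is that the fine digits of a deterministic signal contain its future. An input error made $k$ steps ago may be amplified by about $L^k$, so the response can become correlated with inputs that have not yet arrived. We measure this possibility as follows. Put

$$\mathcal D(x,x')=\sum_{k\ge1}L^k\rho\big(s_{-k}(x),s_{-k}(x')\big)\in[0,\infty].$$

A *record* is a $\sigma$-algebra $\mathcal F$ on $X$ such that $\mathcal F_n=T^{-n}\mathcal F$ increases with $n$. Let $m_x$ be the conditional measures of $m$ given $\mathcal F$, and set

$$\alpha(x)=\int\min\{1,\mathcal D(x,x')\}\,m_x(dx'),\qquad \beta(x)=W(\phi_*m_x,p).$$

Here $W$ is the Kantorovich distance, the largest difference between the integrals of a 1-Lipschitz function. The *distance from noise* is

$$\Delta_L=\inf_{\mathcal F}\int(\alpha+\beta)\,dm. \tag{4}$$

It is small when some record fixes the past as accurately as the response can resolve it, yet says little about the next input.

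For noise, the record generated by the past inputs gives $\Delta_L=0$. For a finite-valued signal with marginal $p$ and entropy rate $h$, the same record and Pinsker's inequality give $\Delta_L\le\sqrt{(H(p)-h)/2}$, where $H(p)$ is the entropy of $p$.

**Theorem 2.** *(a) Suppose that the noise synchronizes the response. Then its exponent $\lambda_*=\sup_y\mathbb E\lambda(y)$ is negative. For each $r\in(\lambda_*,0)$ there is $\delta>0$ such that every signal with $\Delta_L<\delta$ synchronizes the response. Such a signal has a measurable functional $F$ for which, for every initial state $y$, almost surely*

$$\lambda(y)\le r,\qquad \limsup_n n^{-1}\log d\big(y_n,F(s_{n-1},s_{n-2},\dots)\big)\le r .$$

*(b) Suppose that the response is regular. There is $L_1$ such that, for each $\eta>0$, every signal with sufficiently small $\Delta_{L_1}$ has $|\lambda(y)-\lambda_0|\le\eta$ almost surely for every $y$. If $\lambda_0>\eta$, any two distinct initial states almost surely fail to converge.*

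*(c) If the noise satisfies (ii) but not (i), no signal with values in $\operatorname{supp}p$ synchronizes the response.*

The proof has two steps. The first expresses NIS as a finite-time inequality. This step and part (c) concern the noise alone and are essentially known [7,8]; we include their proofs for completeness.

For a pair $z=(y,y')$ define

$$R_n(z)=\frac{d(g^ny,g^ny')}{d(y,y')}\quad(y\ne y'),\qquad R_n(y,y)=\|Dg^n(y)\|.$$

This function is upper semicontinuous in $z$ and the inputs. It is submultiplicative along the pair trajectory $z_j$, and $R_1\le L_0$ for some $L_0\ge1$. Cutting $[0,n)$ into blocks of length $N$ and averaging over the $N$ possible offsets gives

$$\log R_n(z_0)\le\frac1N\sum_{j=0}^{n-N}\log R_N(z_j)+2N\log L_0, \tag{5}$$

where $R_N(z_j)$ uses the inputs $s_j,\dots,s_{j+N-1}$. Let $E_n(z)=\mathbb E\log R_n(z)$ under noise.

**Lemma 1.** *If the noise satisfies (i) and (ii), then $\Lambda:=\inf_n n^{-1}\max_zE_n(z)$ is negative and at most $\lambda_*$. Under (ii) alone, the same holds with the maximum restricted to the diagonal.*

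*Proof.* By Fatou's lemma $E_n$ is upper semicontinuous. Start the pair at a maximizer of $E_n$ and average its laws over the first $n$ steps. A subsequence of these averages converges to a stationary measure $\nu$. By (5) and semicontinuity, $\Lambda\le N^{-1}\int E_N\,d\nu$ for every $N$.

Stationarity and (i) force $\nu$ onto the diagonal. In the restricted case it lies there by construction. Letting $N\to\infty$ and using Fatou's lemma again gives $\Lambda\le\int\mathbb E\lambda(y)\,d\nu<0$. ∎

The second step carries finite-time averages over the noise to almost sure infinite-time averages along the signal. Conditioning on a record plays the role that conditioning on unstable curves plays for mostly contracting systems [17] and expanding drives [13]. The state need not be measurable with respect to the record.

Let $Z$ be a compact metric space and let $G:S\times Z\to Z$ satisfy (2). Write $\mathcal D_t(x,x')=\mathcal D(T^tx,T^tx')$. A trajectory $z_{t+1}=G(s_t,z_t)$ is *causal* if, at its initial time,

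$$d(z_t(x),z_t(x'))\le\Gamma\,\mathcal D_t(x,x') \tag{6}$$

for all $x,x'$ in a set of full measure. A constant initial state is an example. Since

$$\mathcal D_{t+1}=L\rho(s_t(x),s_t(x'))+L\mathcal D_t,$$

inequality (6) then holds at all later times.

**Lemma 2.** *Let $\psi$ be Lipschitz on $S^N\times Z$, and let $\bar\psi(z)$ be its average over $N$ noise values. Take $I_n=[0,n)$ for all $n$, or $I_n=[-n,0)$ for all $n$. On each $I_n$ take a causal trajectory, which may depend on $n$. Then almost surely*

$$\limsup_n\frac1n\Big|\sum_{k\in I_n}\big[\psi(s_k,\dots,s_{k+N-1},z_k)-\bar\psi(z_k)\big]\Big|\le C\Delta_L. \tag{7}$$

*The constant $C$ depends only on $N$, $\Gamma$, $\sup|\psi|$ and the Lipschitz constant of $\psi$.*

*Proof.* Fix a record. Integrate out the inputs of $\psi$ one at a time, starting from the last. This writes the bracket as a sum of $N$ terms of the form

$$U_t=u(s_t,v_t)-\int u(s,v_t)\,p(ds),\qquad v_t=(s_k,\dots,s_{t-1},z_k).$$

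Here $t=k+j$ with $0\le j<N$, and $u$ is a bounded Lipschitz function depending only on $j$. Fix $j$. By (6), $v_t(x)$ and $v_t(x')$ differ by at most $C\mathcal D_t$. Hence $|U_t(x)-U_t(x')|\le C\min\{1,\mathcal D_{t+1}\}$, and so

$$|U_t-\mathbb E(U_t\mid\mathcal F_{t+1})|\le C\,\alpha\circ T^{t+1}.$$

Next write $\mathbb E(U_t\mid\mathcal F_t)(x)$ as an integral over $x'$. Replacing $v_t(x')$ by $v_t(x)$ changes it by at most $C\alpha(T^tx)$. What remains is the difference between the integrals of $u(\cdot,v_t(x))$ against the conditional law of $s_t$ and against $p$. Therefore

$$|\mathbb E(U_t\mid\mathcal F_t)|\le C\,(\alpha+\beta)\circ T^t.$$

Finally, the variables $\mathbb E(U_t\mid\mathcal F_{t+1})-\mathbb E(U_t\mid\mathcal F_t)$ are uniformly bounded martingale differences. By Azuma's inequality, their sum over $k\in I_n$ exceeds $n^{2/3}$ in modulus with probability at most $2e^{-cn^{1/3}}$. By the Borel–Cantelli lemma this sum is almost surely $o(n)$.

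Birkhoff's theorem, for $T$ or $T^{-1}$, bounds the limiting averages of the other two contributions by $C\int(\alpha+\beta)\,dm$. Now sum over $j$ and take a sequence of records approaching the infimum in (4). ∎

*Proof of Theorem 2(a).* We prove the assertion for every $r\in(\Lambda,0)$. Applied to the noise itself it gives $\lambda_*\le\Lambda$, so that $\lambda_*=\Lambda<0$.

Choose $N$ with $\max E_N<Nr$. The upper semicontinuous function $\log R_N$ is a decreasing limit of Lipschitz functions. By monotone convergence and compactness there is a Lipschitz $\psi$ with

$$\psi>\log R_N,\qquad \max\bar\psi<Nr. \tag{8}$$

Apply Lemma 2 to $Z=Y^2$ with the maximum metric, and choose $\delta$ so that $\max\bar\psi+C\delta<Nr$. Then (5) and (7) give

$$\limsup_n n^{-1}\log R_n<r\quad\text{almost surely} \tag{9}$$

for causal pairs, on forward or backward windows. Constant initial pairs yield (i) and $\lambda(y)\le r$.

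To construct the functional, fix $y_*$. Let $F_n$ be the state at time $0$ of the trajectory started from $y_*$ at time $-n$. The pair $(F_n,F_{n+1})$ is reached from the causal pair $(y_*,g(s_{-n-1},y_*))$ at time $-n$. By (9), $\sum_nd(F_n,F_{n+1})<\infty$ almost surely.

The limit $F=\lim F_n$ is a function of the past inputs and satisfies $F(Tx)=g(s_0,F(x))$. It inherits (6) from the $F_n$. Thus the pair $(y,F)$ is causal, and (9) gives the last assertion. ∎

This argument uses only $\max E_N<0$, so that inequality is also sufficient for NIS.

*Proof of Theorem 2(b).* Embed the manifold in a Euclidean space, which changes distances on $Y$ by bounded factors. Extend $g$ to that space by a normal projection and a cutoff. Let $Z$ consist of the triples $(y,y',v)$ with $y,y'\in Y$, $|v|=1$ and $y'-y=|y'-y|v$, where $v$ is required to be tangent when $y=y'$. This set is compact. Put

$$A(s,z)=\int_0^1Dg\big(s,y+t(y'-y)\big)v\,dt .$$

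By regularity $A$ never vanishes. Hence $G(s,z)=(g(s,y),g(s,y'),A/|A|)$ satisfies (2) with some constants $\Gamma_1,L_1$. The sum $\Sigma_n=\sum_{j<n}\log|A(s_j,z_j)|$ equals $\log(|y_n'-y_n|/|y'-y|)$ for $y\ne y'$, and equals $\log|Dg^n(y)v|$ on $Z_0=\{y=y'\}$.

Let $\psi=\Sigma_N/N$. Then $\bar\psi\to\lambda_0$ uniformly on $Z_0$ as $N\to\infty$. Otherwise, averaging laws as in Lemma 1 would give a stationary measure $\nu$ on $Z_0$ with $\iint\log|A|\,dp\,d\nu\ne\lambda_0$. This contradicts regularity, by bounded convergence.

Fix $N$ such that $|\bar\psi-\lambda_0|<\eta/2$ on a neighborhood of $Z_0$, and suppose $C\Delta_{L_1}<\eta/2$. On the event $d(y_n,y'_n)\to0$, Lemma 2 shows that almost surely all limit points of $\Sigma_n/n$ lie within $\eta$ of $\lambda_0$. Taking $y=y'$ and letting $v$ run over a basis proves the first claim. If $y\ne y'$ and $\lambda_0>\eta$, the distance would grow exponentially on this event, so the event has probability zero. ∎

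*Proof of Theorem 2(c).* By Lemma 1 on the diagonal, there is a Lipschitz $\psi>\log R_N$ with $\bar\psi<0$ on some set $\{d\le d_0\}$. For small $q>0$ we then have $\mathbb ER_N^q\le\vartheta<1$ on that set. Thus $\vartheta^{-k}d(y_{kN},y'_{kN})^q$, stopped on leaving the set, is a nonnegative supermartingale. By the maximal inequality and the convergence theorem, a pair closer than $d_1=2^{-1/q}d_0$ converges with probability at least $1/2$.

Suppose that every pair could be brought closer than $d_1$ by a finite word from $\operatorname{supp}p$. By continuity and compactness, the probability of convergence would have a positive lower bound over all pairs. Lévy's zero–one law would then give (i). Hence some pair stays at distance at least $d_1$ under every such word. ∎

It remains to determine which smooth drives approach noise in the sense of (4).

**Theorem 3.** *Let $m$ be an ergodic measure of a $C^2$ diffeomorphism $f$ of a compact manifold, and consider (3) with $p=\phi_*m$. If $m$ has the Kolmogorov property, then $\Delta_L\to0$ as $\tau\to\infty$ for every $L$ and every Hölder $\phi$. Otherwise $\inf_\tau\Delta_L>0$ for $\phi=\mathrm{id}$ and every $L>1$.*

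*Proof.* The unstable manifold $W^u(x)$ consists of the points whose backward orbits approach that of $x$ exponentially. We use two results of Ledrappier and Young [18, Theorem B and Lemma 3.1.1], both valid modulo null sets. First, the measurable unions of unstable manifolds form the Pinsker $\sigma$-algebra $\Pi$, which is trivial exactly in the Kolmogorov case. Second, there is a $\sigma$-algebra $\mathcal A\subset f^{-1}\mathcal A$ whose atoms lie in unstable manifolds and for which $\bigcap_jf^j\mathcal A=\Pi$.

Suppose that $\Pi$ is trivial. Each $\mathcal F=f^j\mathcal A$ is a record for every $T=f^\tau$, and its function $\beta$ does not depend on $\tau$. By reverse martingale convergence, $\mathbb E(u\circ\phi\mid f^j\mathcal A)\to\int u\,dp$ in $L^1$ for each continuous $u$. The 1-Lipschitz functions on $S$ form a compact set modulo constants, so $\int\beta\,dm\to0$ as $j\to\infty$.

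Now fix $j$. For almost every $x$ and $m_x$-almost every $x'$ we have $x'\in W^u(x)$. Since $\phi$ is Hölder,

$$\mathcal D(x,x')\le C\sum_{k\ge1}L^ke^{-c\tau k},$$

where $C,c>0$ depend on the pair but not on $\tau$. Dominated convergence gives $\int\alpha\,dm\to0$ as $\tau\to\infty$. Hence $\Delta_L\to0$.

If $\Pi$ is nontrivial, take a union $B$ of unstable manifolds with $0<m(B)<1$. Choose a 1-Lipschitz $u$ of zero mean with $\int_Bu\,dm\ne0$; note that $|u|\le1$. Since $\mathcal D(x,x')<\infty$ implies $x'\in W^u(x)$, every record satisfies $|1_B(x)-m_x(B)|\le\alpha(x)$. Consequently

$$\Big|\int_Bu\,dm\Big|\le\int\alpha\,dm+\Big|\int m_x(B)\,\mathbb E(u\mid\mathcal F)\,dm\Big|\le\int(\alpha+\beta)\,dm$$

for every $\tau$. ∎

*Proof of Theorem 1.* Powers of a Kolmogorov system are ergodic, so Theorems 2 and 3 apply. The past inputs are functions of $x_n$, so Theorem 2(a) gives part (a). Theorem 2(b) gives convergence of the exponents and shows that both regimes are absent when $\lambda_0>0$. When $\lambda_0<0$ the noise satisfies (ii), and Theorem 2(a) or 2(c) applies according as (i) holds or fails. ∎

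Suppose now that $g$ depends on a coupling strength $\varepsilon$, continuously in the $C^1$ sense and with uniform Lipschitz constants. The strict inequalities (8) and $|\bar\psi-\lambda_0|<\eta/2$ persist under small changes of $\varepsilon$. One lower bound on $\tau$ therefore serves any compact parameter set on which NIS holds, or on which the response is regular with $\lambda_0>0$. If, within a compact range, the first case holds above $\varepsilon_c$ and the second below it, then *the threshold of GS tends to the noise threshold $\varepsilon_c$*.

Two constructions show the limits of the equivalence.

**Proposition 1.** *Let the drive be a hyperbolic automorphism of the two-torus with Lebesgue measure. For every fixed $\tau$ there is an analytic response with NIS but no GS, and another with GS but no NIS.*

*Proof.* Let $T=f^\tau$ and $s_n=x_n$, and let $\theta(x)$ be the first coordinate. On $\mathbb R/\mathbb Z$ put

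$$g(x,y)=\theta(Tx)+h(y-\theta(x)).$$

Under the drive, $u_n=y_n-\theta(x_n)$ obeys $u_{n+1}=h(u_n)$. Under noise, the $u_n$ are independent and uniform.

First take $h(u)=\frac14\sin2\pi u$. Its fixed points $\pm\frac14$ are both attracting, so the drive violates (i). Under noise, $R_1\le\frac\pi2|\cos2\pi\bar u|$, where the midpoint $\bar u$ of the shifted pair is uniform. Thus $E_1\le\log(\pi/4)<0$, and NIS holds.

Next take $h(u)=k^{-1}(1-\cos2\pi u)\cos2\pi ku$ with a large integer $k$. It maps the circle into $[-2/k,2/k]$, where $|h'|=O(k^{-2})$, so the drive synchronizes. The highest Fourier coefficient of $h'$ has modulus $\pi(k+1)/(2k)$. By Jensen's formula the noise exponent is $\int\log|h'|\ge\log(\pi/2)>0$. ∎

The next example hides the future in rare inputs. In this it resembles the known discontinuities of Lyapunov exponents of linear cocycles [19].

**Proposition 2.** *For every $L>1$ there is a response satisfying (2) and synchronized by noise, together with non-synchronizing signals for which $\Delta_{L'}\to0$ for every $L'\in[1,L)$.*

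*Proof.* Put $B=1/(L-1)$. Let $Y$ be the circle $[-\ell,\ell]$ with its ends identified. Take $\ell$ so large that $\ell-1\ge LB$, $L(\ell-1)>\ell+2$ and $\ell-B-1>\ell/L$.

Choose a smooth odd $\chi$ with $0\le\chi'\le1$, equal to the identity on $[0,\ell-1]$ and to $\ell$ beyond $\ell+1$. Choose a smooth $\sigma$ with values in $[0,1]$, equal to $1$ on $[-1,B+1]$ and to $0$ near $\pm\ell$, with $|\sigma'|\le L/\ell$. The inputs are bits $i\in\{0,1\}$ and, separately, resets $\langle c\rangle$ with $c\in[0,B]$:

$$g(i,y)=\chi(Ly-i),\qquad g(\langle c\rangle,y)=\ell-(\ell-c)\sigma(y).$$

Two resets are at distance $|c-c'|/B$, and all other distinct inputs are at distance $1$.

Let the noise be fair bits $\xi_n$. Outside $[0,B]$ the distance from this interval grows by a factor of at least $L$ until saturation, and the orbit then reaches the common superstable fixed point $\ell$. If $L^n>2$, one of the words $0^n,1^n$ removes any given point from $[0,B]$, since otherwise the two images would differ by $(L^n-1)B>B$. Every orbit therefore reaches $\ell$ almost surely, and NIS holds.

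Now put $c_n=\sum_{j\ge0}L^{-j-1}\xi_{n+j}$, so that $Lc_n-\xi_n=c_{n+1}$. Mark times independently with probability $\mu$, and at each marked time replace $\xi_n$ by $\langle c_{n+1}\rangle$. If time $0$ is marked, every $y_0\in[-1,B+1]$ gives $y_n=c_n$ for all $n\ge1$, while a copy started at $\ell$ stays there. Thus (i) fails.

Take the record of past bits and marks. Then $\beta\le\mu$, and a reset at time $-k$ is determined up to distance $L^{1-k}$. Hence $\Delta_{L'}\le\mu+\mu L\sum_{k\ge1}(L'/L)^k$, which tends to zero with $\mu$. ∎

The weight in Theorem 2(a) is therefore optimal. Moreover, changing an arbitrarily small fraction of the noise values can destroy synchronization.

As a first application we take the logistic response used in [3,6],

$$y_{n+1}=b\,y_n(1-y_n)+\varepsilon s_n,\qquad b=(1-\varepsilon)a, \tag{10}$$

with $0<a\le4$, $0<\varepsilon<1$ and $Y=S=[0,1]$. The drive is the $\tau$-th iterate of $s\mapsto4s(1-s)$, and the noise has its invariant arcsine law.

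Write $s_n=\sin^2\pi\theta_n$, where $\theta_{n+1}=M\theta_n \bmod 1$ and $M=2^\tau$. Realize this as the shift on two-sided sequences of independent base-$M$ digits, and record the digits already discarded. Given $\mathcal F_n$, the variable $\theta_n$ is uniform and $\theta_{n-k}$ is known to within $M^{-k}$. For $2^\tau>L$ this gives

$$\Delta_L\le\frac{\pi L}{2^\tau-L}.$$

The response (10) is not invertible, but the equivalence still holds.

**Proposition 3.** *Under noise, (10) has a finite exponent $\lambda_0$ common to all $y\ne1/2$. The exponents of these states under the logistic drive tend to $\lambda_0$ as $\tau\to\infty$. If $\lambda_0\ne0$, then GS and NIS are equivalent for all large $\tau$.*

*Proof.* We first show that the noise has a unique stationary measure $\nu$. The maps $g(s,\cdot)$ are affinely conjugate to $u^2+c$, with $c$ running over a subinterval of $[-2,1/4]$. By density of hyperbolicity in the real quadratic family [20], one of them has an attracting cycle whose basin is dense in $[0,1]$. The support of any stationary measure is invariant under this map and contains an interval, so it contains the cycle. The transition law is continuous in total variation, so distinct ergodic stationary measures have disjoint supports. Uniqueness follows.

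We next control the small values of $R_1=b|1-y-y'|$. Given $\mathcal F_n$, the state $y_n$ is a smooth function of $\theta_n$. The suprema $A_n,B_n$ of the moduli of its first two derivatives vanish at $n=0$ and satisfy

$$A_{n+1}\le\frac{4A_n+\pi}{M},\qquad B_{n+1}\le\frac{4B_n+8A_n^2+2\pi^2}{M^2}.$$

Thus $1-y_{n+1}-y'_{n+1}$ equals $\varepsilon\cos2\pi\theta_n$ plus a function whose first two derivatives are $O(1/M)$, uniformly in $n$. Cut $[0,1]$ at $\frac18,\frac38,\frac58,\frac78$. For large $M$, on each piece either the first or the second derivative of this expression exceeds $\varepsilon$ in modulus throughout. Therefore

$$\mathbb P\big(R_1(z_{n+1})\le t\mid\mathcal F_n\big)\le C\sqrt t, \tag{11}$$

with $C$ depending only on $a$ and $\varepsilon$. The same bound holds for noise, where the added function is constant. In particular $\lambda_0:=\int\log(b|1-2y|)\,d\nu$ is finite.

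Let $h_\kappa=\max\{\log R_1,-\kappa\}$, and take an initial pair with $y+y'\ne1$. Put

$$V=\liminf_n\frac1n\sum_{j<n}(h_\kappa-\log R_1)(z_j).$$

By (11) and Fatou's lemma, $\mathbb E(V\mid\mathcal F_j)\le2Ce^{-\kappa/2}$ for every $j$. Letting $j\to\infty$ gives $V\le2Ce^{-\kappa/2}$ almost surely.

Repeat the proof of Theorem 2(b) on $Y^2$, with the Lipschitz function $h_\kappa$ in place of $\log|A|$. Uniqueness of $\nu$ supplies the uniform convergence on the diagonal. Given $\eta>0$, for large $\tau$ and on the event that the pair converges, all limiting averages of $h_\kappa(z_j)$ lie within $\eta$ of $\int h_\kappa(y,y)\,d\nu$. On that event, almost surely,

$$\Big|\limsup_n n^{-1}\log R_n-\int h_\kappa(y,y)\,d\nu\Big|\le\eta+2Ce^{-\kappa/2}.$$

The same estimate holds for noise, and the integral tends to $\lambda_0$ as $\kappa\to\infty$. Taking $y=y'$ proves both claims about exponents. If $\lambda_0>0$, neither signal satisfies (ii), and almost surely a pair with $y'\ne y,1-y$ does not converge. If $\lambda_0<0$, Theorem 2(a) or 2(c) applies. ∎

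The second application concerns flows. For a smooth flow with a bounded input held constant between samples, the sampling map is invertible, so the framework applies on any compact trapping region. We have not verified the hypotheses for the Gaussian-driven Rössler example of [6]. On a torus, however, the method reaches Gaussian white noise of zero mean. Compare

$$\dot y=v(y)+\sqrt\tau\,\varphi(f^{\lfloor\tau t\rfloor}x)\qquad\text{and}\qquad dy=v(y)\,dt+d\mathcal B_t. \tag{12}$$

Here $v$ is a smooth vector field on $\mathbb T^d$, and $m$ is the SRB measure of a mixing Axiom A attractor of $f$. The function $\varphi$ is Hölder with values in $\mathbb R^d$ and has zero mean. By the invariance principle [21], the integrated forcing converges in law to a Brownian motion $\mathcal B$, whose covariance we assume to be nondegenerate.

**Proposition 4.** *Both conclusions of Theorem 1 hold for the time-one maps of (12).*

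*Proof.* For a continuous forcing path $w$ with $w(0)=0$, the time-one map is $y\mapsto u(1)+w(1)$, where $\dot u=v(u+w)$ and $u(0)=y$. By Gronwall's inequality, these maps and their inverses are bounded in $C^2$ uniformly in $w$. The dependence on $w$ is Lipschitz from the uniform norm to the $C^1$ metric.

Let $S$ be the $C^1$ closure of this family, with the metric truncated at $1$, and let $s_n$ be the map for the interval $[n,n+1]$. Then $S$ is compact. The white-noise law $p$ has full support in $S$, because Wiener measure has full support among the paths.

Record the Markov-partition symbols of $x$ at times at most $-j$. For two points with the same record, the paths defining $s_{-k}$ differ by at most $C_j\tau^{-1/2}e^{-c\tau(k-1)}$. Hence $\int\alpha\,dm\to0$ as $\tau\to\infty$.

The path defining $s_0$ is within $O(\tau^{-1/2})$ of a function of the symbols at nonnegative times. By the weak Bernoulli property [15], the conditional law of those symbols differs from their unconditional law by a mean total variation $\gamma_j$, with $\gamma_j\to0$. The invariance principle now gives $\limsup_\tau\int\beta\,dm\le\gamma_j$. Thus $\Delta_L\to0$ for every $L$, and Theorem 2 applies as before. ∎

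To conclude, the identification of GS and NIS proposed in [6] becomes a theorem when the signal is unpredictable at the resolution available to the response. Every smooth Kolmogorov drive reaches this regime when it runs fast enough. NIS then implies exact, exponentially attracting GS. For regular responses and for the logistic map the two regimes are equivalent whenever $\lambda_0\ne0$; the critical case $\lambda_0=0$ is not decided here. Outside this regime the response can extract the future of the drive from its past, and either type of synchronization can occur without the other.
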